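\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=0pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:diamond}}
\newtheorem*{thmB}{Theorem \ref{thm:positive}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\down}[1]{\lceil #1\rceil}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\sdown}[1]{\mathring{\lceil #1\rceil}}
\newcommand{\infl}[1]{#1\mathbin{\#}\mathbb N}
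\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\U}{\textup{(U)}}
\newcommand{\product}{K_{1,\aleph_1}\mathbin{\square}\mathbb N}

\title{Subdivisions of ray inflations in ends of degree $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geschke, Kurkofka, Melcher and Pitz asked whether every end of degree $\aleph_1$ contains an $\aleph_1$-star of rays or a subdivision of a ray inflation of a special Aronszajn tree. We prove that this is independent of $\mathrm{ZFC}+\mathrm{CH}$ and of $\mathrm{ZFC}+\neg\mathrm{CH}$. Under $\diamondsuit$, there is a graph with an end of degree $\aleph_1$ that has no $\aleph_1$-star of rays and no uncountable ray inflation even as a minor. This strengthens results of Aurichi, Fernandes and Magalh\~aes J\'unior. Under $\MA$ the answer is positive, and a graph has an end of uncountable degree if and only if it has the product of an $\aleph_1$-star and a ray as a minor. In ZFC, no list of $\aleph_1$ graphs gives such a characterisation by subdivisions. We also show that every standard finite-adhesion inflation contains a subdivided inflation of a special tree, contrary to a conjecture of Aurichi, Fernandes and Magalh\~aes J\'unior.
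\end{abstract}

\maketitle

\section{Introduction}

A \textbf{ray} is a one-way infinite path. Two rays of a graph belong to the same \textbf{end} if infinitely many disjoint paths join them, and the \textbf{degree} of an end is the largest size of a family of disjoint rays in it. Halin found a single graph that occurs in all ends of infinite degree.

\begin{theorem}[Halin's grid theorem \cite{Halin1965}]
If $\eps$ is an end of $G$ of infinite degree, then $G$ contains a subdivided hexagonal quarter grid with all its rays in $\eps$.
\end{theorem}

Halin's end degree conjecture \cite[Conjecture 6.1]{Halin2000} proposed an extension to uncountable degrees. For degree $\aleph_1$ it predicts an \textbf{$\aleph_1$-star of rays}. This consists of a centre ray and $\aleph_1$ leaf rays, all disjoint, together with infinitely many disjoint paths from each leaf to the centre, where the paths are internally disjoint from each other and from the rays. Geschke, Kurkofka, Melcher and Pitz \cite{GKMP} refuted the conjecture; see \cite{GKMP,Fernandes} for larger degrees. Their counterexample is the ray inflation $\infl\Gamma$ of a sparse graph $\Gamma$ with uniformly finite adhesion on a special Aronszajn tree. They asked whether these are the only obstructions.

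\begin{question}[{\cite[Question 2]{GKMP}}]\label{q:main}
Does every end of degree $\aleph_1$ contain an $\aleph_1$-star of rays or a subdivision of a ray inflation of this kind?
\end{question}

The closest earlier work is due to Aurichi, Fernandes and Magalh\~aes J\'unior \cite[Theorems 6.3 and 6.4]{AFM}. Under $\diamondsuit$ they found a counterexample to Halin's conjecture that is not \emph{isomorphic} to a subdivision of such an inflation over a pruned tree. Under $\diamondsuit^*$ they found one that, in addition, contains no \emph{unsubdivided} ray inflation of a special $\omega_1$-tree. Neither result excludes a subdivision occurring as a subgraph. Our first theorem implies both. It uses only $\diamondsuit$, and it excludes minors.

\begin{thmA}
Assume $\diamondsuit$. There is a one-ended graph whose end has degree $\aleph_1$ and which has none of the following as a minor: an $\aleph_1$-star of rays, an uncountable ray inflation, a sparse graph on a special $\omega_1$-tree.
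\end{thmA}

Some hypothesis beyond ZFC is necessary. In Definition \ref{def:U} we state a weak uniformization principle \U. It follows from $\MA$, and a theorem of Moore \cite{Moore} shows that it is consistent with CH.

\begin{thmB}
Assume \U, and let $\eps$ be an end of $G$ of uncountable degree. Then $G$ contains one of the following, with all its rays in $\eps$:
\begin{enumerate}
\item an $\aleph_1$-star of rays;
\item a subdivision of $\infl\Gamma$, where $\Gamma$ is a sparse graph with uniformly finite adhesion on a pruned Hausdorff special Aronszajn tree.
\end{enumerate}
\end{thmB}

A negative answer can also be forced by a ccc poset (Proposition \ref{prop:ccc}). Since $\diamondsuit$ implies CH and $\MA$ implies $\neg\mathrm{CH}$, we obtain the following.

\begin{corollary}
If $\mathrm{ZFC}$ is consistent, then Question \ref{q:main} is decided neither by $\mathrm{ZFC}+\mathrm{CH}$ nor by $\mathrm{ZFC}+\neg\mathrm{CH}$.
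\end{corollary}

Theorem \ref{thm:positive} also gives a grid theorem for uncountable degree. Let $\product$ be the Cartesian product of the star with $\aleph_1$ leaves and a ray. Under $\MA$, a graph has an end of uncountable degree exactly when it has a $\product$ minor (Corollary \ref{cor:minor}). Thus Halin's conjecture for $\aleph_1$, which is false for subgraphs, is undecidable for minors.

Two results in ZFC complement these. First, the inflation in Theorem \ref{thm:positive} has to depend on the end: no list of $\aleph_1$ graphs suffices (Theorem \ref{thm:nobasis}). Second, every standard finite-adhesion inflation contains a subdivided inflation with uniformly finite adhesion (Theorem \ref{thm:standard}). So the graphs of \cite{AFM} satisfy the conclusion of Question \ref{q:main}. Moreover, \cite[Conjecture 7.3]{AFM}, which predicts the opposite for almost-Suslin trees, fails for every tree to which it applies.

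Both directions concern a labelling problem. In a ray inflation, the ray at a limit node has lower neighbours with every possible second coordinate. A copy of an inflation in $G$ therefore labels vertices of $G$ by integers in such a way that certain countable separators receive all labels. The principle $\diamondsuit$ lets us defeat every labelling, while \U\ provides a suitable one.

Section \ref{sec:prelim} fixes the terminology, and Section \ref{sec:club} extracts labellings from minors. The counterexamples are built in Section \ref{sec:negative}. Section \ref{sec:subdiv} contains a criterion for finding subdivided inflations and the two ZFC theorems. Section \ref{sec:ends} proves Theorem \ref{thm:positive}, and Section \ref{sec:open} lists open problems.

\section{Trees, inflations, and combs}\label{sec:prelim}

We use \cite{Diestel} for graph theory and \cite{Jech} for set theory. Branch sets of minors may be infinite. We write $N_G(X)$ for the set of vertices outside $X$ with a neighbour in $X$. Limit ordinals are non-zero, and $\diamondsuit$ means $\diamondsuit_{\omega_1}$.

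\subsection{Order trees}
A \emph{tree} is a partial order $T$ with a least element, the \emph{root}, in which each set $\down t=\{x:x\le t\}$ is well ordered. Put $\sdown t=\down t\setminus\{t\}$ and $\up t=\{x:x\ge t\}$. The order type of $\sdown t$ is the height $\hgt(t)$. The nodes of height $\alpha$ form the level $T^\alpha$, and those of smaller height form $T^{<\alpha}$. A node is a \emph{successor} or a \emph{limit} if its height is. The set of successors is $\Succ(T)$, and $\pred(t)$ is the immediate predecessor of a successor $t$.

An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. It is \emph{Aronszajn} if all its chains are countable. A tree $T$ is \emph{special} if it is a countable union of antichains, \emph{semi-special} if $\Succ(T)$ is such a union, and \emph{pruned} if it has no maximal node. It is \emph{Hausdorff} if distinct limit nodes have distinct sets of predecessors. As in \cite{AFM,GKMP,KP}, trees are not assumed to be Hausdorff.

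A \emph{subtree} of an $\omega_1$-tree is an uncountable downward closed subset. The nodes $t$ with $\up t$ uncountable form a subtree, the \emph{core}, in which every node has extensions at all higher levels.

\subsection{Sparse graphs and adhesion}
Let $T$ have height at most $\omega_1$. For every limit $t$ choose a \emph{ladder}
\[
L_t=\{C_0(t)<C_1(t)<\cdots\}
\]
cofinal in $\sdown t$. The resulting \emph{sparse graph} $\Gamma$ on $T$ joins each successor to its predecessor and each limit $t$ to all nodes of $L_t$. For a limit $t$ put
\[
B_\Gamma(t)=\bigcup\{L_u\cap\sdown t: u>t\text{ is a limit}\},
\]
so that $N_\Gamma(\up t)=L_t\cup B_\Gamma(t)$. The graph $\Gamma$ has \emph{uniformly finite adhesion} if all the sets $B_\Gamma(t)$ are finite. This is equivalent to the property $(\star)$ used in \cite{GKMP}; see \cite[Lemma 4.3]{KP}. It has \emph{finite adhesion} if $N_\Gamma(\up t)$ is finite for every successor $t$.

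Suppose that $T$ or $\Succ(T)$ is partitioned into antichains $A_0,A_1,\dots$, and call $j$ the \emph{index} of the nodes in $A_j$. The associated \emph{standard} sparse graph, a construction from \cite{DL}, takes for $C_n(t)$ the node of least index in $\sdown t$ strictly above $C_0(t),\dots,C_{n-1}(t)$.

\begin{theorem}[{Kurkofka and Pitz \cite[Lemma 4.2, Theorem 4.6 and its proof]{KP}}]\label{thm:KP}
A standard graph has uniformly finite adhesion if it comes from a partition of $T$, and finite adhesion if it comes from a partition of $\Succ(T)$. If some sparse graph on $T$ has uniformly finite adhesion, then $T$ is special.
\end{theorem}

\subsection{Ray inflations}
\begin{definition}
Let $\Gamma$ be a sparse graph on $T$. The \emph{ray inflation} $\infl\Gamma$ of \cite{GKMP} is the graph on $T\times\omega$ with the following edges, for all $n\in\omega$:
\begin{enumerate}
\item \emph{horizontal edges} $(t,n)(t,n+1)$, for all $t$;
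\item \emph{successor edges} $(t,n)(\pred(t),n)$, for successors $t$;
\item \emph{limit edges} $(t,n)(C_n(t),n)$, for limits $t$.
\end{enumerate}
We define the \emph{rooted inflation} $\Gamma^\flat$ in the same way, but with limit edges $(t,n)(C_n(t),0)$.
\end{definition}

If $I$ is either graph, then $R_t$ is the ray on $\{t\}\times\omega$, and $I^{<\alpha}=T^{<\alpha}\times\omega$. For $\infl\Gamma$, the following facts are in \cite[Section 6]{GKMP}.

\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a sparse graph on an $\omega_1$-tree $T$, let $I$ be $\infl\Gamma$ or $\Gamma^\flat$, and let $\delta<\omega_1$ be a limit.
\begin{enumerate}
\item The graph $I$ has exactly one end, and its degree is $\aleph_1$.
\item Every connected subgraph of $I-I^{<\delta}$ lies in $\up t\times\omega$ for some $t\in T^\delta$.
\item For $t\in T^\delta$, the neighbourhood of $\up t\times\omega$ in $\Gamma^\flat$ is $N_\Gamma(\up t)\times\{0\}$. If $B_\Gamma(t)$ is finite, its neighbourhood in $\infl\Gamma$ consists of the vertices $(C_n(t),n)$ and finitely many others.
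\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be finite, and let $J$ be the component of $I-F$ containing a tail of the ray at the root. By induction, $J$ contains a tail of every $R_t$. At a successor, use the successor edges. At a limit, use the limit edge at $(t,n)$ for a large $n$ such that $R_{C_n(t)}$ avoids $F$. Hence $J$ contains all but finitely many vertices. As $|I|=\aleph_1$ and the rays $R_t$ are disjoint, (i) follows.

Assertion (ii) holds because adjacent vertices have comparable first coordinates. For (iii), only limit edges leave $\up t\times\omega$. If $C_n(u)<t<u$, then $C_0(u),\dots,C_n(u)\in B_\Gamma(t)$, and so $n<|B_\Gamma(t)|$.
\end{proof}

\subsection{Ends and combs}
Let $\eps$ be an end of $G$. For finite $F$, let $C(F,\eps)$ be the component of $G-F$ containing tails of the rays in $\eps$. A vertex $y$ \emph{dominates} $\eps$ if $y\in C(F,\eps)$ for all finite $F$ with $y\notin F$. A ray through infinitely many such vertices belongs to $\eps$.

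For $Y\subseteq V(G)$, an \emph{$\eps$--$Y$ comb} consists of a ray in $\eps$ that avoids $Y$, the \emph{spine}, and infinitely many disjoint paths from the spine to $Y$ that meet the spine and $Y$ only in their endvertices. Its vertices in $Y$ are its \emph{teeth}. Deleting them leaves a connected graph, its \emph{interior}.

\begin{lemma}[{\cite[Lemma 2.1]{GKMP}}]\label{lem:core}
If $Y$ is countable and there are uncountably many $\eps$--$Y$ combs with disjoint interiors, then $G$ contains an $\aleph_1$-star of rays in $\eps$.
\end{lemma}

\section{Club arguments}\label{sec:club}

A \emph{filtration} of a set is a continuous increasing $\omega_1$-sequence of countable subsets that covers it. Any two filtrations of the same set agree on a club.

\begin{lemma}\label{lem:label}
Let $\Gamma$ be a sparse graph on an $\omega_1$-tree $T$, and let $H$ be a minor of $\Gamma^\flat$.
\begin{enumerate}
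\item If $H$ is an uncountable ray inflation, there is $c:T\to\omega$ such that, for club many $\delta$, some $t\in T^\delta$ satisfies $c[N_\Gamma(\up t)]=\omega$.
\item If $H$ is an $\aleph_1$-star of rays or a sparse graph on a special $\omega_1$-tree, there is $c:T\to\omega$ such that, for club many $\delta$, the set $c[N_\Gamma(\up t)]$ is infinite for some $t\in T^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I=\Gamma^\flat$, and let $Y_h$, $h\in V(H)$, be the branch sets. The sets
\[
H_\delta=\{h\in V(H):Y_h\cap I^{<\delta}\ne\varnothing\}
\]
form a filtration of $V(H)$. Given $d:V(H)\to\omega$, put $c(x)=d(h)$ if $(x,0)\in Y_h$, and $c(x)=0$ if $(x,0)$ lies in no branch set. We claim that for every limit $\delta$ and every connected $K\subseteq H-H_\delta$ there is $t\in T^\delta$ with
\begin{equation}\label{eq:label}
d[N_H(K)\cap H_\delta]\subseteq c[N_\Gamma(\up t)].
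\end{equation}
The union of the branch sets of $K$ is connected and avoids $I^{<\delta}$, so it lies in $\up t\times\omega$ for some $t\in T^\delta$. Let $h\in N_H(K)\cap H_\delta$. The connected set $Y_h$ has a vertex outside $\up t\times\omega$, and it has a vertex with a neighbour in $\up t\times\omega$. It therefore meets the neighbourhood $N_\Gamma(\up t)\times\{0\}$ of that set. This proves \eqref{eq:label}.

For (i), let $H$ be an inflation over a tree $S$, and put $d(s,n)=n$. The tree $S$ has size $\aleph_1$ and height at most $\omega_1$, so it has a filtration by non-empty downward closed sets $S_\delta$. For club many $\delta$ we have $H_\delta=S_\delta\times\omega$. Take a minimal $s\in S\setminus S_\delta$ and let $K=R_s$. Each $(s,n)$ has a neighbour $(x,n)$ with $x<s$, so the left side of \eqref{eq:label} is $\omega$.

If $H$ is a star of rays, let $d$ be injective on the centre. For all large $\delta$, the countable set $H_\delta$ contains the centre. It misses some leaf together with the inner vertices of its connecting paths; take these as $K$. If $H$ is a sparse graph on a special $\omega_1$-tree $S$, let $d$ be injective on chains. For club many limits $\delta$ we have $H_\delta=S^{<\delta}$, and we take a single node of $S^\delta$ as $K$. In both cases the left side of \eqref{eq:label} is infinite.
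\end{proof}

\section{Ends without ray inflations}\label{sec:negative}

The next construction combines two classical uses of guessing principles: Baumgartner's semi-special non-special tree \cite{Baumgartner} and the uncountably chromatic ladder graphs of Hajnal and M\'at\'e \cite{HM}. Here all nodes of a level have to be controlled at once.

\begin{lemma}\label{lem:diamond}
Assume $\diamondsuit$. There is a sparse graph $\Gamma$ on an $\omega_1$-tree $T$ such that, for every $c:T\to\omega$, there are stationarily many $\delta$ for which $c[N_\Gamma(\up t)]$ is finite for all $t\in T^\delta$.
\end{lemma}

\begin{proof}
Fix functions $c_\delta:\delta\times\omega\to\omega$ such that every function $\omega_1\times\omega\to\omega$ extends $c_\delta$ for stationarily many $\delta$. We construct levels $T^\alpha\subseteq\{\alpha\}\times\omega$ and a set $L_x\subseteq\sdown x$ for every node $x$.

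A \emph{condition} is a pair $(x,A)$ with $A$ a finite subset of $L_x\cup\{x\}$. A node $y$ \emph{respects} $(x,A)$ if $y>x$ and $A\subseteq L_y$. In that case the condition $(y,A\cup\{y\})$ is a \emph{step} from $(x,A)$. An \emph{extension} of a condition is obtained by finitely many steps, possibly none. We maintain the following.
\begin{enumerate}[label=(T\arabic*)]
\item If $x$ is a limit, then $L_x$ is a ladder. Otherwise $L_x$ is finite.
\item If $x<y$, then $L_y\cap\sdown x\subseteq L_x$.
\item Each condition $(x,A)$ is respected by a node in every level above $\hgt(x)$.
\end{enumerate}
Start with a root. Given $T^\alpha$, add for each condition $(x,A)$ with $x\in T^\alpha$ a successor $y$ of $x$ with $L_y=A$. This preserves (T1)--(T3).

Let $\delta$ be a limit. For each of the countably many conditions $p$ in $T^{<\delta}$ we shall choose a sequence of steps
\[
p=(x_0,A_0),\ (x_1,A_1),\ (x_2,A_2),\dots
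\]
with heights cofinal in $\delta$. We then add a new node $t_p\in T^\delta$ above all the $x_n$, and put $L_{t_p}=\bigcup_nA_n$. This set is a ladder, and $t_p$ respects every term of the sequence. If $x<x_n$ and $n\ge1$, then $L_{t_p}\cap\sdown x\subseteq A_{n-1}\subseteq L_{x_n}$, so (T2) is preserved as well.

To choose the sequence, colour $T^{<\delta}$ by $c_\delta$. Say that a condition \emph{omits} $k$ if no node of $T^{<\delta}$ of colour $k$ respects it.

\smallskip\noindent\emph{Case 1: there are an extension $q$ of $p$ and a colour $k$ such that no extension of $q$ omits $k$.}
Begin with steps from $p$ to $q$. Suppose that we have reached an extension $(x,A)$ of $q$. By (T3), nodes $y$ of arbitrarily large height below $\delta$ respect it. The condition $(y,A\cup\{y\})$ is respected by a node $z$ of colour $k$, and $z$ also respects $(x,A)$. Take $(z,A\cup\{z\})$ as the next step. In this way the heights can be made cofinal, and all but finitely many nodes of $L_{t_p}$ have colour $k$.

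\smallskip\noindent\emph{Case 2: otherwise.}
For every $k$, each extension of $p$ has an extension that omits $k$. Using this and (T3), choose the sequence so that every $k$ is omitted by one of its terms.

\smallskip
Let $\Gamma$ be the sparse graph given by the ladders. By (T2), $N_\Gamma(\up t)=L_t$ for every limit $t$. Now let $c:T\to\omega$. For club many limits $\delta$, every condition in $T^{<\delta}$ that is respected by a node of $c^{-1}(k)$ is respected by such a node in $T^{<\delta}$, for all $k$. Stationarily many of these $\delta$ are such that $c_\delta$ agrees with $c$ on $T^{<\delta}$. At such a $\delta$, Case 2 cannot occur, since $t_p$ would respect a condition that omits $c(t_p)$. Hence $c[L_t]$ is finite for all $t\in T^\delta$.
\end{proof}

\begin{theorem}\label{thm:diamond}
Assume $\diamondsuit$. There is a one-ended graph whose end has degree $\aleph_1$ and which has none of the following as a minor: an $\aleph_1$-star of rays, an uncountable ray inflation, a sparse graph on a special $\omega_1$-tree.
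\end{theorem}

\begin{proof}
Take $\Gamma^\flat$ for the graph $\Gamma$ of Lemma \ref{lem:diamond}, and apply Lemmas \ref{lem:basic}(i) and \ref{lem:label}.
\end{proof}

A negative answer to Question \ref{q:main} requires neither CH nor a non-special tree.

\begin{proposition}\label{prop:ccc}
In some ccc forcing extension there is a sparse graph $\Gamma$ on a special Aronszajn tree such that $\Gamma^\flat$ has no $\aleph_1$-star of rays as a subgraph and no uncountable ray inflation as a minor. In particular, this is consistent with $\neg\mathrm{CH}$.
\end{proposition}

\begin{proof}
In the ground model fix a special Aronszajn tree $T$ and ladders $\{C_n(t):n\in\omega\}$ giving uniformly finite adhesion. Force with a finite support iteration of length $\omega_1$, each of whose iterands is Mathias forcing relative to a non-principal ultrafilter. The iterands are $\sigma$-centred, so the iteration is ccc. Stage $\delta$ adds an infinite $a_\delta\subseteq\omega$ that is almost contained in, or almost disjoint from, each subset of $\omega$ in the $\delta$th intermediate model. Let $\Gamma$ have the ladders
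\[
L_t=\{C_n(t):n\in a_{\hgt(t)}\}.
\]
It still has uniformly finite adhesion. Put $I=\Gamma^\flat$.

Suppose that $I$ contains an $\aleph_1$-star of rays. Its centre lies in $I^{<\delta}$ for some limit $\delta$. One of the combs formed by a leaf and its paths has an interior that avoids the countable set $I^{<\delta+1}$. This interior lies in $(\up t\setminus\{t\})\times\omega$ for some $t\in T^\delta$. So the teeth lie in the finite set $B_\Gamma(t)\times\{0\}$, a contradiction.

Let $c:T\to\omega$ belong to the final model. Each value of a name for $c$ is decided by a countable maximal antichain. Hence, for club many limits $\delta$, the restriction of $c$ to $T^{<\delta}$ belongs to the $\delta$th model. For such $\delta$ and any $t\in T^\delta$, almost all the numbers $c(C_n(t))$ with $n\in a_\delta$ have the same parity. As $B_\Gamma(t)$ is finite, $c[N_\Gamma(\up t)]\ne\omega$. Now apply Lemma \ref{lem:label}(i).
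\end{proof}

\section{Subdivisions of ray inflations}\label{sec:subdiv}

All results of this section are theorems of ZFC. A path runs \emph{through} a set $D$ if all its inner vertices lie in $D$. Two vertices are \emph{$D$-linked} if, for every finite $F$, some path through $D\setminus F$ joins them.

\begin{lemma}\label{lem:routing}
Let $G$ be a graph and $S$ an $\omega_1$-tree. Let $\langle\delta_i:i<\omega_1\rangle$ enumerate a club consisting of $0$ and limit ordinals. Let $D_i\subseteq V(G)$, $i<\omega_1$, be disjoint, and write $D_s=D_i$ if $\delta_i\le\hgt(s)<\delta_{i+1}$.

For each $(s,n)\in S\times\omega$, let $W(s,n)$ be an infinite subset of $D_s$ or a singleton in $V(G)\setminus\bigcup_iD_i$, where distinct pairs do not receive the same singleton. For each limit $s$, let $\Lambda_s\subseteq\sdown s$. Assume the following.
\begin{enumerate}[label={\normalfont(R\arabic*)}]
\item If $s'=s$ or $s'=\pred(s)$, then any distinct $y\in W(s,n)$ and $y'\in W(s',n')$ are $D_s$-linked.
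\item If $s$ is a limit, $r<s$, $y\in W(s,n)$ and $F$ is finite, then there is $x\in\Lambda_s$ with $x>r$ such that each $y'\in W(x,n)\setminus\{y\}$ is joined to $y$ by a path through $D_s\setminus F$.
\item For each limit $r$, the set $\bigcup\{\Lambda_s\cap\sdown r:s>r\text{ is a limit}\}$ is finite.
\end{enumerate}
Then there is a sparse graph $\Gamma$ on $S$ with uniformly finite adhesion such that $G$ contains a subdivision of $\infl\Gamma$ in which each $(s,n)$ is represented in $W(s,n)$. In particular, $S$ is special.
\end{lemma}

\begin{proof}
We proceed by recursion on $i$. At stage $i$ we treat the nodes $s$ with $\delta_i\le\hgt(s)<\delta_{i+1}$. The \emph{tasks} of this stage are the horizontal and successor edges at these nodes, and the pairs $(s,n)$ with $s$ a limit. List them in order type $\omega$, with each pair $(s,n)$ before $(s,n+1)$. Each task will use finitely many vertices.

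To \emph{place} a pair $(s,n)$ that has no representative yet, choose an unused vertex of $W(s,n)$. This is always possible. Indeed, only finitely many vertices of $D_i$ are in use at any moment of stage $i$, and the singletons are never used as inner vertices of paths.

For an edge, place its ends. Then use (R1) to join their representatives by a path through the unused part of $D_i$.

For the other tasks, fix a cofinal sequence $r_0,r_1,\dots$ below each limit $s$. At the task $(s,n)$, place this pair, let $y$ be its representative, and let $F$ be the set of used vertices of $D_i$. Apply (R2) to the largest of $r_n,C_0(s),\dots,C_{n-1}(s)$, and let $C_n(s)$ be the resulting node $x$. If $(x,n)$ has no representative yet, then $x$ belongs to the present stage, and we place $(x,n)$. Join its representative to $y$ through $D_i\setminus F$.

This defines ladders $L_s\subseteq\Lambda_s$ and a subdivision of the corresponding inflation. The adhesion is uniformly finite by (R3), and $S$ is special by Theorem \ref{thm:KP}.
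\end{proof}

Our first application concerns the graphs used in \cite{AFM}. The idea is to delete the limit nodes of the tree, so that their successors become limit nodes. The resulting tree need not be Hausdorff.

\begin{theorem}\label{thm:standard}
Let $\Delta$ be the standard sparse graph of a semi-special $\omega_1$-tree $T$ and an antichain partition of $\Succ(T)$. Then $\infl\Delta$ contains a subdivision of $\infl\Gamma$, for some sparse graph $\Gamma$ with uniformly finite adhesion on a pruned special $\omega_1$-tree.
\end{theorem}

\begin{proof}
Put $I=\infl\Delta$. The ladders of $\Delta$ consist of successors. Suppose that $x=C_k(u)=C_l(v)$ with $k\le l$. By induction on $j\le k$, the nodes $C_j(u)$ and $C_j(v)$ coincide: each is the node of least index in $\down x$ above the earlier terms. Hence $k=l$, and we write $d(x)=k$.

Call $x$ \emph{popular} if it lies in uncountably many ladders. Let $\delta_0=0$, and let $\delta_i$, $0<i<\omega_1$, enumerate a club of limits $\delta$ with the following property for all $x\in T^{<\delta}$. If $x$ is popular, then $x\in L_u$ for infinitely many $u\in T^{<\delta}$; otherwise all $u$ with $x\in L_u$ lie in $T^{<\delta}$. The ladders at these levels thus consist of popular nodes. Put
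\[
X=\{(x,d(x)):x\text{ is popular and }d(x)\text{ is even}\},\qquad
D_i=I^{<\delta_{i+1}}\setminus(I^{<\delta_i}\cup X).
\]
For $t\in T^{\delta_i}$ in the core of $T$, put
\[
T_t=\up t\cap T^{<\delta_{i+1}},\qquad Y_t=\{(x,d(x)):x\in T_t\text{ is popular}\}.
\]
The ladder of a node of $T^{\delta_{i+1}}$ above $t$ shows that $Y_t\setminus X$ is infinite.

\smallskip\noindent\emph{Claim. For each finite $F$, some component $J$ of $I[T_t\times\omega]-(X\cup F)$ contains a tail of every $R_u$ with $u\in T_t$, and a neighbour of every vertex of $Y_t$.}

Each $R_u$ meets $X$ at most once. Let $J$ contain a tail of $R_t$, and argue by induction on $u$. The successor case is clear. If $u>t$ is a limit, then for all large odd $k$ we have $C_k(u)\in T_t$ and $R_{C_k(u)}$ avoids $X\cup F$. The limit edges at $(u,k)$ then put a tail of $R_u$ in $J$. Finally, a vertex of $Y_t$ has a neighbour on $R_u$ for infinitely many limits $u\in T_t$. One of these rays avoids $X\cup F$ and so lies in $J$. This proves the claim.

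\smallskip
Adding two given vertices of $Y_t$ to $F$, we see that they are $D_i$-linked.

Let $S$ consist of the root and the successors in the core of $T$. It is a pruned $\omega_1$-tree, with $S^\alpha\subseteq T^\alpha$ for finite $\alpha$ and $S^\alpha\subseteq T^{\alpha+1}$ otherwise. If $s$ is a limit of $S$, then its predecessor $u$ in $T$ is a limit of $T$, and we put $\Lambda_s=L_u$. Fix a map $\varphi$ from the even numbers to $\omega$ that takes every value infinitely often. For $s\in S\cap T_t$ put
\[
W(s,n)=\begin{cases}
\{(s,d(s))\}&\text{if $s$ is popular, $d(s)$ is even and $\varphi(d(s))=n$},\\
Y_t\setminus X&\text{otherwise.}
\end{cases}
\]
These sets lie in $Y_t$, which gives (R1). The set in (R3) is contained in $N_\Delta(\up r)$, which is finite because $r\in\Succ(T)$.

For (R2), let $s\in T_t$ have predecessor $u$ in $T$. If $u>t$, any $x\in L_u$ above $r$ and $t$ will do, since $W(x,n)\subseteq Y_t$. If $u=t$, apply the claim to $F\cup\{y\}$. Choose an even $k$ with $\varphi(k)=n$, so large that $(t,k)\in J$ and $x=C_k(t)>r$. Then $W(x,n)=\{(x,k)\}$, and both $y$ and $(x,k)$ have neighbours in $J$. So Lemma \ref{lem:routing} applies.
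\end{proof}

Lemma \ref{lem:routing} chooses the ladders along with the subdivision. The next theorem shows that they cannot be prescribed.

\begin{theorem}\label{thm:nobasis}
Let $H_\xi$, $\xi<\omega_1$, be graphs, each with an end of uncountable degree. There is a sparse graph $\Gamma$ with uniformly finite adhesion on a special Aronszajn tree such that $\infl\Gamma$ contains no subdivision of any $H_\xi$.
\end{theorem}

\begin{proof}
Passing to subgraphs, we may assume that $V(H_\xi)=\omega_1$. Every sufficiently large $\delta<\omega_1$ contains one ray of the given end and misses another. So some component $K_{\xi,\delta}$ of $H_\xi-\delta$ has an infinite neighbourhood $N_{\xi,\delta}\subseteq\delta$.

Take a sparse graph with uniformly finite adhesion on a special Aronszajn tree $T$. Thin out the ladder of each limit $t\in T^\delta$ so that, for each of the countably many $\xi<\delta$ for which $N_{\xi,\delta}$ is defined,
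\begin{equation}\label{eq:thin}
|N_{\xi,\delta}\cap\hgt(C_n(t))|\ge2n\qquad\text{for almost all }n.
\end{equation}
The resulting graph $\Gamma$ has uniformly finite adhesion. Put $I=\infl\Gamma$.

Suppose that $J\subseteq I$ is a subdivision of $H_\xi$. There is a club $E$ such that, for $\beta\in E$, the set $V(J)\cap I^{<\beta}$ is the vertex set of the subdivided $H_\xi[\beta]$. Let $\delta>\xi$ be a limit point of $E$ for which $N=N_{\xi,\delta}$ is defined. The subdivided $K_{\xi,\delta}$, together with the inner vertices of the paths replacing its edges to $N$, is connected and avoids $I^{<\delta}$. It therefore lies in $\up t\times\omega$ for some $t\in T^\delta$.

By Lemma \ref{lem:basic}(iii), the vertices of $N$ are represented by vertices $(C_n(t),n)$, with a finite number $m$ of exceptions. For large $\beta\in E\cap\delta$, let $n$ be maximal with $\hgt(C_n(t))<\beta$. Then \eqref{eq:thin} gives
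\[
2n\le|N\cap\beta|\le n+1+m.
\]
This is impossible, since $n$ tends to infinity as $\beta$ tends to $\delta$.
\end{proof}

\section{Ends without stars of rays}\label{sec:ends}

\subsection{Uniformization}
\begin{definition}\label{def:U}
The principle \U\ is the following statement. Let $T$ be an Aronszajn tree. For each limit $t$, let $\mathcal G_t$ be a countable family of functions, each from a cofinal subset of $\sdown t$ to $\omega$. Then there are a subtree $U\subseteq T$ and $f:U\to\omega$ such that, for all limits $t\in U$ and all $g\in\mathcal G_t$, the functions $f$ and $g$ agree on a cofinal subset of $\sdown t$.
\end{definition}

Moore's axiom (A) says the following. Let $T$ be a Hausdorff Aronszajn tree. For each limit $\delta<\omega_1$, let $e_\delta$ map a cofinal subset of $\delta$ of order type $\omega$ into $\omega$. Then there are a subtree $U\subseteq T$ and $f:U\to\omega$ such that, for each $t\in U$ of limit height $\delta$ and almost all $\xi\in\dom e_\delta$, the value of $f$ at the node of height $\xi$ below $t$ is $e_\delta(\xi)$.

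\begin{theorem}[{Moore \cite[Theorem 1.9]{Moore}}]
Axiom \textup{(A)} is consistent with $\mathrm{ZFC}+\mathrm{CH}$.
\end{theorem}

\begin{lemma}\label{lem:U}
Each of $\MA$ and \textup{(A)} implies \U.
\end{lemma}

\begin{proof}
Under $\MA$, use the ccc poset of finite partial functions from $T$ to $\omega$. For $g\in\mathcal G_t$ and $r<t$, the conditions that agree with $g$ at some node above $r$ form a dense set. A filter meeting these $\aleph_1$ sets gives $f$, which we extend arbitrarily to $U=T$.

Assume (A). As in \cite{Soukup}, we first pass to a Hausdorff tree. The sets $\sdown x$ and $\down x$, for $x\in T$, form a Hausdorff Aronszajn tree $\hat T$ under inclusion. For a limit $\delta$, list the pairs $(t,g)$ with $t\in T^\delta$ and $g\in\mathcal G_t$ as $(t_i,g_i)$, $i\in\omega$, each infinitely often; we may assume that such pairs exist. Choose $x_i\in\dom g_i$ with heights strictly increasing to $\delta$, and put $e_\delta(\hgt(x_i)+1)=g_i(x_i)$.

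Let $\hat f:\hat U\to\omega$ be given by (A). Put $U=\{x:\down x\in\hat U\}$ and $f(x)=\hat f(\down x)$. If $t\in U\cap T^\delta$, then $\sdown t$ is a node of $\hat U$ of height $\delta$. Hence $f(x_i)=g_i(x_i)$ for almost all $i$ with $t_i=t$.
\end{proof}

\subsection{The tree of components}\label{sub:tree}
In this subsection we work in ZFC. Let $\eps$ be an end of $G$ of uncountable degree that contains no $\aleph_1$-star of rays. Pitz and Tietgen \cite[Sections 4 and 5]{PT} associate an Aronszajn partition tree with such an end, in order to prove Halin's conjecture without the requirement that the paths be internally disjoint. We use a similar tree. Lemma \ref{lem:pieces}(iii) is an analogue of their Lemma 5.1, and they attribute the analogue of Lemma \ref{lem:aronszajn} to Tietgen's thesis. Our tree comes from elementary submodels, which provide the highly connected sets needed for branch vertices.

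Take a large regular $\theta$ and a continuous chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\theta)$, with $G,\eps\in M_0$ and $M_\alpha\in M_{\alpha+1}$. Put $V_\alpha=V(G)\cap M_\alpha$. For every countable vertex set $Y\in M_{\alpha+1}$,
\begin{equation}\label{eq:comb}
\text{the interior of every $\eps$--$Y$ comb meets }V_{\alpha+1}.
\end{equation}
Indeed, $M_{\alpha+1}$ contains a maximal family of such combs with disjoint interiors. The family is countable by Lemma \ref{lem:core}, so all its vertices lie in $V_{\alpha+1}$.

The set $V_0$ contains a ray of $\eps$. So a component of $G-V_\alpha$ that contains a ray of $\eps$ contains the interior of an $\eps$--$V_\alpha$ comb. Such a component has infinite neighbourhood, and by \eqref{eq:comb} there are only countably many of them. Call a component \emph{large} if it contains uncountably many disjoint rays of $\eps$. It follows that $G-V_1$ has a large component $K^*$, and that each large component of $G-V_\alpha$ includes a large component of $G-V_\beta$ for every $\beta>\alpha$.

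Let $T$ be the set of pairs $t=(\alpha,K_t)$ where $K_t$ is a large component of $G-V_\alpha$ that meets $K^*$. Put $(\alpha,K)\le(\beta,K')$ if $\alpha\le\beta$ and $K'\subseteq K$. Then $T$ is an $\omega_1$-tree equal to its core, and $T^0$ and $T^1$ are singletons. For $t\in T^\alpha$ and $u\in T^{\alpha+1}$ above $t$, put
\[
P_t=V(K_t)\cap V_{\alpha+1},\qquad W_u=N_G(K_u)\setminus V_\alpha\subseteq P_t.
\]
The sets $P_t$, $t\in T$, are pairwise disjoint.

\begin{lemma}\label{lem:pieces}
Let $u\in T^{\alpha+1}$ and $t=\pred(u)$.
\begin{enumerate}
\item The set $W_u$ is infinite, and its vertices dominate $\eps$.
\item Any two vertices of $W_u$ are $P_t$-linked.
\item The set $N_G(K_u)\cap V_\alpha$ is finite.
\item There is an infinite $Z_u\subseteq N_G(K_t)$ such that, for each $y\in W_u$ and each finite $F$, almost all $z\in Z_u$ are joined to $y$ by a path through $P_t\setminus F$.
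\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=N_G(K_u)\subseteq V_{\alpha+1}$. For every countable vertex set $Y\in M_{\alpha+1}$:
\begin{enumerate}[label=(\alph*)]
\item the set $N\setminus Y$ is infinite;
\item any two vertices of $N$ are joined by a path through $V_{\alpha+1}\setminus Y$.
\end{enumerate}
For (a), take an $\eps$--$V_{\alpha+1}$ comb with interior in $K_u$. Its teeth lie in $N$, and by \eqref{eq:comb} only finitely many lie in $Y$. For (b), the two vertices are joined through $K_u$, hence through $V(G)\setminus Y$. By elementarity, a path with the latter property exists in $M_{\alpha+1}$.

(i) The set $W_u$ is infinite by (a). If $y\in N$ did not dominate $\eps$, some finite $F\in M_{\alpha+1}$ would witness this. But $K_u$ is connected, avoids $F$ and contains a ray of $\eps$. So it lies in $C(F,\eps)$, and so does its neighbour $y$.

(ii) Given a finite $F$, apply (b) to $Y=V_\alpha\cup(F\cap V_{\alpha+1})$. The path starts in $K_t$ and avoids $V_\alpha$, so it lies in $K_t$.

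(iii) Suppose that $N\cap V_\alpha$ is infinite. Let $Y\in M_{\alpha+1}$ be a countable vertex set that includes $V_\alpha$. We build an $\eps$--$V_\alpha$ comb whose interior avoids $Y$. Start with $y_0\in N\setminus Y$. At step $n\ge1$, choose $y_n\in N\setminus Y$ and $z_n\in N\cap V_\alpha$ outside the finite graph built so far. Apply (b) twice, to finite enlargements of $Y$, to join $y_n$ to $y_{n-1}$ and then to $z_n$ by paths whose inner vertices are new and avoid $Y$. The $y_{n-1}$--$y_n$ paths form a ray, which lies in $\eps$ by (i). The other paths complete the comb.

By elementarity, such a comb exists for every countable $Y\supseteq V_\alpha$. For $Y=V_{\alpha+1}$ this contradicts \eqref{eq:comb}.

(iv) We choose disjoint paths $Q_0,Q_1,\dots$ from $W_u$ to $V_\alpha$, each lying in $P_t$ except for its last vertex. Let $F'$ be the vertex set of the paths chosen so far, and take $y_i\in W_u\setminus F'$. Since $y_i$ dominates $\eps$ and $V_\alpha$ contains a ray of $\eps$, there is a $y_i$--$V_\alpha$ path in $G-F'$. Let $Q_i$ be such a path in $M_{\alpha+1}$.

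Let $Z_u$ be the set of last vertices of the $Q_i$. Given $y$ and $F$, almost all $Q_i$ avoid $F\cup\{y\}$. For these $i$, use (ii) to join $y$ to $y_i$ through $P_t\setminus(F\cup V(Q_i))$, and continue along $Q_i$.
\end{proof}

\begin{lemma}\label{lem:aronszajn}
The tree $T$ is Aronszajn.
\end{lemma}

\begin{proof}
Suppose that the nodes $(\alpha,K_\alpha)$, $\alpha<\omega_1$, form a chain. For each limit $\alpha$, the set $N_G(K_\alpha)\subseteq V_\alpha$ is infinite. By Lemma \ref{lem:pieces}(iii), it contains a vertex $y_\alpha\notin N_G(K_{\alpha+1})$. The pressing-down lemma gives limits $\alpha<\beta$ with $y_\alpha=y_\beta$. Then $y_\alpha$ has a neighbour in $K_\beta\subseteq K_{\alpha+1}$, a contradiction.
\end{proof}

\subsection{Finding the inflation}
\begin{theorem}\label{thm:positive}
Assume \U, and let $\eps$ be an end of $G$ of uncountable degree. Then $G$ contains one of the following, with all its rays in $\eps$:
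\begin{enumerate}
\item an $\aleph_1$-star of rays;
\item a subdivision of $\infl\Gamma$, where $\Gamma$ is a sparse graph with uniformly finite adhesion on a pruned Hausdorff special Aronszajn tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (i) fails, and keep the notation of Section \ref{sub:tree}.

\smallskip\noindent\emph{Step 1: a Hausdorff tree over $\Succ(T)$.}
We construct a Hausdorff $\omega_1$-tree $S_0$ and an order-preserving map $h:S_0\to\Succ(T)$ that sends level $\alpha$ into $T^{\alpha+1}$, such that
\begin{equation}\label{eq:lift}
\text{if }h(s)<u\in\Succ(T),\text{ then }h(s')=u\text{ for some }s'>s.
\end{equation}
Map the root to the node of $T^1$. Give each node $s$ two successors over each immediate successor of $h(s)$. At a limit $\delta$, consider the countably many pairs $(s,u)$ with $s\in S_0^{<\delta}$ and $h(s)<u\in T^{\delta+1}$. By \eqref{eq:lift} below $\delta$ and the doubling at successors, there are $2^{\aleph_0}$ branches of $S_0^{<\delta}$ of length $\delta$ that contain $s$ and are mapped below $u$. Choose distinct branches for distinct pairs, and put a node mapped to $u$ on top of the branch chosen for $(s,u)$.

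For $s\in S_0$, write $t(s)=\pred(h(s))$, $P_s=P_{t(s)}$, $W_s=W_{h(s)}$ and $Z_s=Z_{h(s)}$.

\smallskip\noindent\emph{Step 2: candidates for the ladders.}
For a limit $s\in S_0$ put
\[
\Lambda_s=\{x<s:W_x\cap Z_s\ne\varnothing\}.
\]
Let $r<s$ have height $\gamma$. Every vertex of $Z_s$ has a neighbour in $K_{t(s)}\subseteq K_{h(r)}$. Hence
\[
Z_s\cap(V_{\gamma+1}\setminus V_\gamma)\subseteq W_r,\qquad
Z_s\cap V_\gamma\subseteq F_r:=N_G(K_{h(r)})\cap V_\gamma.
\]
The set $F_r$ is finite by Lemma \ref{lem:pieces}(iii). Since $Z_s$ is an infinite subset of $V_{\hgt(s)}$, it follows that $\Lambda_s$ is cofinal in $\sdown s$. Moreover, if $x\in\Lambda_s$ and $x<r$, then $W_x$ meets $F_r$. The sets $W_x$, $x<r$, are disjoint, and $F_r$ does not depend on $s$. So (R3) holds.

\smallskip\noindent\emph{Step 3: uniformization.}
For $t\in T$, identify with $\omega$ the countably infinite set of triples $(x,n,z)$ such that $x\in S_0$, $t(x)=t$, $n\in\omega$ and $z\in W_x$. For each limit $s\in S_0$ and each $x\in\Lambda_s$, choose $z_{s,x}\in W_x\cap Z_s$. For $n\in\omega$ define
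\[
g_{s,n}(t(x))=(x,n,z_{s,x})\qquad(x\in\Lambda_s).
\]
The domain of $g_{s,n}$ is cofinal below $t(s)$. By Lemma \ref{lem:aronszajn}, we can apply \U\ to the families $\mathcal G_t=\{g_{s,n}:t(s)=t,\ n\in\omega\}$. We obtain $f:U\to\omega$, and we replace $U$ by its core. By \eqref{eq:lift}, the set $S=h^{-1}[U]$ is a pruned subtree of $S_0$.

If $x\in S$ and $f(t(x))=(x,n,z)$, call $z$ the \emph{mark} of $(x,n)$. Let $X$ be the set of marks. Each $P_t$ contains at most one mark, and distinct pairs have distinct marks. Put $W(s,n)=\{z\}$ if $(s,n)$ has the mark $z$, and $W(s,n)=W_s\setminus X$ if it has none. In both cases $W(s,n)\subseteq W_s$. Finally, put
\[
\delta_i=\omega\cdot i,\qquad D_i=V_{\delta_{i+1}}\setminus(V_{\delta_i}\cup X).
\]
Then $P_s\setminus X\subseteq D_s$ for all $s\in S$.

\smallskip\noindent\emph{Step 4: the conditions \textup{(R1)} and \textup{(R2)}.}
For $s'=s$, condition (R1) follows from Lemma \ref{lem:pieces}(ii), because $P_s\cap X$ is finite. Let $s'=\pred(s)$, $y\in W_s$ and $y'\in W_{s'}$. Let $F$ be a finite set containing $y'$ and the marks in $P_s\cup P_{s'}$. Since $t(s)=h(s')$, Lemma \ref{lem:pieces}(iii) shows that almost all vertices of $Z_s$ lie in $W_{s'}$. By Lemma \ref{lem:pieces}(iv), a path through $P_s\setminus F$ joins $y$ to some $z\in W_{s'}\setminus F$. By Lemma \ref{lem:pieces}(ii), it can be continued to $y'$ through $P_{s'}\setminus F$. This proves (R1).

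Let $s\in S$ be a limit and $n\in\omega$. Since $t(s)\in U$, the functions $f$ and $g_{s,n}$ agree cofinally below $t(s)$. So for cofinally many $x\in\Lambda_s$, the pair $(x,n)$ has a mark in $Z_s$. Given $y\in W_s$ and a finite $F$, Lemma \ref{lem:pieces}(iv) joins $y$ to almost all of these marks through $P_s\setminus(F\cup X)$. This proves (R2).

\smallskip
Lemma \ref{lem:routing} now gives the subdivision, and shows that $S$ is special and hence Aronszajn. The subdivision is one-ended and its branch vertices dominate $\eps$, so all its rays lie in $\eps$.
\end{proof}

\begin{corollary}\label{cor:minor}
Under \U, every graph with an end of uncountable degree has an $\aleph_1$-star of rays as a minor. Under $\MA$, a graph has an end of uncountable degree if and only if it has $\product$ as a minor.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a sparse graph on a special $\omega_1$-tree. Take an uncountable antichain $A$, and put $D=\bigcup_{a\in A}\sdown a$. Each set $D\times\{n\}$ is connected in $\infl\Gamma$, because every $(x,n)$ with $x$ not the root has a lower neighbour with second coordinate $n$. Contracting these sets and keeping the rays $R_a$, $a\in A$, gives a $\product$ minor. Together with Theorem \ref{thm:positive}, this proves the first assertion.

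Assume $\MA$. For the forward implication it remains to find a $\product$ minor in an $\aleph_1$-star of rays. Discard paths so that those of each leaf meet the centre in the same order as they meet the leaf. By $\MA$, any $\aleph_1$ functions $\omega\to\omega$ are eventually dominated by a single function. Apply this to the functions that send a position on the centre to the position of the next tooth of a given leaf. We obtain a partition of the centre into finite segments such that each leaf sends a path to almost every segment. After merging finitely many initial segments, uncountably many leaves send a path to every segment. Keep one path for each such leaf and each segment, and contract to obtain $\product$.

Conversely, suppose that $\product$ is a minor. The branch sets of its centre, and those of each leaf, contain a ray that meets all of them. These rays are disjoint. For each leaf and each $n$, the $n$th branch sets of the leaf and of the centre contain a path between their two rays. So all the rays belong to one end.
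\end{proof}

\section{Open problems}\label{sec:open}

We do not know the exact strength of a positive answer to Question \ref{q:main}, nor whether the full conclusion of Theorem \ref{thm:diamond} needs a small continuum.

\begin{question}
Does $\clubsuit$ imply a negative answer to Question \ref{q:main}? Is it consistent with $\neg\mathrm{CH}$ that some graph with an end of degree $\aleph_1$ has no $\aleph_1$-star of rays as a minor?
\end{question}

The proof of Theorem \ref{thm:standard} uses that the ladders consist of successors and that a node has the same position in all ladders containing it.

\begin{question}
Does Theorem \ref{thm:standard} hold in $\mathrm{ZFC}$ for every sparse graph $\Delta$ with finite adhesion on an $\omega_1$-tree?
\end{question}

Halin's conjecture also fails in ZFC at $\aleph_{\omega+1}$ \cite{GKMP}. Corollary \ref{cor:minor} suggests that minors may behave better there too.

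\begin{question}
Is it consistent that, for every regular uncountable $\kappa$, every graph with an end of degree $\kappa$ has a $\kappa$-star of rays as a minor?
\end{question}

\end{document}
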